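\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mv}{{\sf MIN}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\cred}{cred}

\title{Identifying Approximate Minimizers from Noisy Queries:\\ Constant-Factor Approximations for Bayesian Selection}
\author{Claude}
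\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian ranking and selection, also called best-arm identification, there are $n$ independent unknown values. Each can be measured repeatedly, with noise and at a cost, and we must select one that is close to the minimum. The optimal policy is given by a dynamic program of size exponential in $n$. We give polynomial-time policies whose Bayes risk (expected cost plus expected loss) is within a constant factor of the optimum, for arbitrary priors, noise and costs. When the loss is the gap to the true minimum, the ratio is $10$, even if we must select a basis of an arbitrary matroid. When the loss is the probability of missing the minimizer, the ratio is $5$; for unit costs it is attained by top-two Thompson sampling with a simple stopping rule. In both cases we can match the loss of any policy within a factor $1+\epsilon$, at $O(1/\epsilon)$ times its cost. For the probability of missing a $\delta$-minimizer, we obtain a constant factor against all policies of precision $\delta/2$, and against error-free policies of precision $\delta$. The analysis runs our policy and the optimal one on the same observations, and uses covering inequalities that hold at every posterior.
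\end{abstract}

\section{Introduction}

A laboratory has $n$ candidate materials and must recommend the one that degrades most slowly. It has a prior belief about each material, and can refine this belief by testing. Tests are expensive and their results are noisy, so a material may have to be tested many times. After each result, the laboratory must either choose the next test or stop and accept some chance of a poor recommendation. This is the Bayesian form of \emph{ranking and selection}, a subject that goes back to \cite{Bec54}. The optimal policy solves a dynamic program over the joint state of all candidates, which is out of reach unless $n$ is very small \cite{FPD08,CF12,PCCF17}. Can an efficient policy come within a constant factor of the optimum on every instance?

Al-Thani and Nagarajan \cite{AN25} gave a positive answer when one query reveals a value exactly, and the selected value must be within $\delta$ of the minimum with certainty. Their analysis uses both assumptions: a policy stops once it holds a certificate, and certificates are described by the endpoints of the supports. With noise there is usually no certificate, and the amount of error to accept becomes part of the optimization. In this paper we obtain constant-factor approximations for arbitrary noise, under each of the standard measures of loss. To our knowledge, no constant factor was known for any of them.

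\subsection{Problem Definition}

There is a set $N=[n]$ of $n\ge 2$ elements. Element $e$ has a hidden value $X_e$ and a sequence of observable \emph{states} $S_e^0,S_e^1,\dots$, where $S_e^0$ is fixed. We call $(X_e,S_e^0,S_e^1,\dots)$ the \emph{record} of $e$. The records of different elements are independent and their distributions are known. The $k$th query to $e$ reveals $S_e^k$, at a positive cost that depends on $S_e^{k-1}$. Some states may be \emph{terminal}, and then the element cannot be queried again. The current state summarizes the past: given it, earlier states say nothing more about the rest of the record. For example, if each query is a coin toss with bias $X_e$, the state counts the heads and tails so far. The exact queries of \cite{AN25} correspond to a terminal state $S_e^1=X_e$.

An instance is \emph{explicit} if each $X_e$ has finite support, the states of each element form a finite acyclic Markov chain, and all costs, transition probabilities and posteriors are listed as rational numbers. Running times refer to explicit instances.

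A \emph{policy} $\sigma$ makes queries adaptively, possibly using coins, and eventually returns an answer $g$. Let $\cost(\sigma)$ be its expected query cost. Given a loss function $L\ge0$, let $\loss(\sigma)=\E[L(g,X)]$. With $\mv=\min_e X_e$, we consider three losses.
\begin{itemize}
\item \emph{Error probability.} The answer is an element, and $L=1$ if it is not the minimizer (ties are broken by index). Otherwise $L=0$.
\item \emph{Expected gap}, also called opportunity cost or simple regret. Here $L=X_g-\mv$. More generally, the answer is a basis of a matroid on $N$, given by an independence oracle, and $L=X(g)-\opt(X)$. We write $z(g)=\sum_{e\in g}z_e$, and $\opt(z)$ for the minimum $z$-weight of a basis. This includes selecting $k$ elements, and selecting a spanning tree.
\item \emph{Error probability at precision $\delta\ge0$.} The answer is an element, and $L=\one[X_g>\mv+\delta]$. We denote the expected loss by $\err_\delta(\sigma)$.
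\end{itemize}
For an exchange rate $\lambda>0$, the goal is to minimize the \emph{Bayes risk}
\[
\risk(\sigma)=\loss(\sigma)+\lambda\cdot\cost(\sigma).
\]
To look for a maximum, negate the values.

\subsection{Results}

Call a policy $\pi$ \emph{$K$-efficient} if every adaptive policy $\sigma$ satisfies
\begin{equation}\label{eq:efficient}
\loss(\pi)\le\risk(\sigma)\qquad\text{and}\qquad\lambda\cdot\cost(\pi)\le K\cdot\risk(\sigma).
\end{equation}
Such a policy is a $(K+1)$-approximation for the Bayes risk. The first inequality loses no constant, so it also handles a constraint on the loss. If some policy has loss at most $\eta>0$ and cost at most $B$, then the choice $\lambda=\epsilon\eta/B$ gives
\[
\loss(\pi)\le(1+\epsilon)\,\eta\qquad\text{and}\qquad\cost(\pi)\le K\left(1+\tfrac1\epsilon\right)B.
\]
If $B$ is unknown, $\lambda$ can be tuned by looking at $\loss(\pi)$ alone. Indeed, for every $\lambda$, \eqref{eq:efficient} implies that $\cost(\pi)\le\frac K\epsilon\cost(\sigma)$ whenever $\loss(\sigma)\le(1-\epsilon)\loss(\pi)$.

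Our first result is a $4$-efficient policy for the error probability, and hence a $5$-approximation (Theorem~\ref{thm:error}). The guarantee holds for all independent priors and observation processes, including Gaussian ones. For unit costs the queries can be chosen by the top-two Thompson sampling rule of Russo \cite{Rus20}, without modification. We only add a stopping rule: stop with probability $\lambda/(\lambda+4R)$, where $R$ is the current posterior probability of error.

Our main result is a $9$-efficient policy for the expected gap in any matroid, and hence a $10$-approximation (Theorem~\ref{thm:gap}). This loss is harder because many answers can be almost equally good, and a policy should look for one that is cheap to find. Exact optimization is NP-hard even for a single element and exact queries, where the problem is Pandora's box with nonobligatory inspection \cite{FLL23}. We attach an interval to each element and prove a dichotomy. Either some query reduces a lower bound on the optimum by a constant fraction of its cost, or the remaining gain from querying is controlled by single exchanges with one basis.

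Our last result is for precision $\delta$ (Theorem~\ref{thm:delta}). We give a policy $\pi$ such that for every $\sigma$,
\[
\err_\delta(\pi)+\lambda\cost(\pi)\;\le\;O(1)\cdot\Big(\min\big\{\err_{\delta/2}(\sigma),\sqrt{\err_\delta(\sigma)}\big\}+\lambda\cost(\sigma)\Big).
\]
The case of exact queries and $\err_\delta(\sigma)=0$ recovers a constant-factor approximation for the identification problem of \cite{AN25}, with a much larger constant. For $\delta>0$ this is a bicriteria guarantee: we do not know how to replace the minimum by $\err_\delta(\sigma)$.

\subsection{Related Work}

For exact queries and no error, \cite{CHLT21} obtained a $1.45$-approximation for identifying the minimizer. For $\delta$-minimizers, \cite{AN25} obtained ratios of $4$ with unit costs and $7.47$ with general costs. Spanning trees with binary weights are studied in \cite{DHKS26}.

For noisy queries, the guarantees we are aware of are asymptotic, additive, or tied to a family of distributions. The knowledge-gradient policy is optimal in special cases and has an additive error bound in general \cite{FPD08}. Russo \cite{Rus20} analyzed the asymptotic rate at which the posterior concentrates under top-two sampling. Fixed budgets are treated in \cite{KAKQ21,AKSK22}. For Gaussian priors and noise, and a small enough error probability, \cite{JKY24} match the optimal expected number of samples up to a logarithmic factor; \cite{HHT26} study this model with an option to abstain. The result closest in spirit to Theorem~\ref{thm:error} is by Sellke and Valiant \cite{SV26}, who show that Thompson sampling is $2$-competitive for the expected number of mistakes in a Bayesian bandit. Their proof also compares two independent posterior draws. Their objective counts the mistakes made during play, whereas ours concerns the cost of reaching one final answer.

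Another line of work approximates the \emph{total} objective, in which the selected value is counted in full. This includes budgeted learning \cite{GM07}, nonobligatory inspection \cite{Dov18,FLL23,BC23,SD24,Multi26}, and selection with general costly information \cite{CCHS24}. A multiplicative guarantee of that kind does not bound the ratio of risks. Adding a large constant to all values makes it vacuous, but leaves the risk unchanged.

We build on several known ideas. Choosing among actions with probabilities inversely proportional to their costs is due to Pitt \cite{Pit85}. Randomized stopping against a supermartingale appears in \cite{MT23}. Proposition~\ref{prop:osss} is a form of the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS05}, which was applied to priced queries in \cite{BLT21}. The surrogate values of \S\ref{sec:gap}, and the lower bound that they give, come from \cite{Whi80,Dov18,CCHS24}. Comparing the optimal bases for the left and right endpoints is a preprocessing step in \cite{MMS17}. In \S\ref{sec:delta} we follow \cite{AN25} in combining work at the smallest left endpoint with a search for a good element; the search uses a Gittins index \cite{DTW03}.

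\subsection{Preliminaries}\label{sec:prelim}

We multiply all costs by $\lambda$, and so assume $\lambda=1$ in the algorithms and proofs.

\paragraph{Coupling.} Throughout, $\pi$ is our policy and $\sigma$ is any policy of finite risk. Let $g$ be the answer of $\sigma$ and $C$ its random total cost. We run $\pi$ and $\sigma$ on the same records, with independent coins. Policy $\pi$ works in rounds. We use $\Pr_t$ and $\E_t$ for conditioning on its observations and coins before round $t$, and $c_e$ for the cost of its next query to $e$.

A query is identified by its element and its position in the sequence of that element. In round $t$, a query of $\sigma$ is \emph{new} if $\pi$ has not yet made it, and $\sigma$ \emph{touches} $e$ if it makes a new query to $e$. Let $C_t$ be the cost of the new queries and let
\[
p_e=\Pr\nolimits_t[\sigma\text{ touches }e].
\]
Note that $p_e=0$ if $e$ is in a terminal state. The history of $\pi$ fixes a prefix of each state sequence and nothing else. This gives the following facts.
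\begin{enumerate}
\item[(P1)] Under $\Pr_t$, the records and the coins of $\sigma$ are independent. We can view $\sigma$ as a policy for the \emph{residual instance}, which starts at the current states of $\pi$. It reads old observations from memory and pays $C_t$.
\item[(P2)] Under $\Pr_t$, the coins of $\sigma$ and the records of $N-e$ determine whether $\sigma$ touches $e$. If it does not, they determine its entire run.
\item[(P3)] The next query of $\pi$ to $e$ is also made by $\sigma$ with conditional probability $p_e$.
\end{enumerate}

\paragraph{Lotteries.} A \emph{lottery} is specified by an answer $b$ and weights $w_e\ge0$. Let $D=1+\sum_e w_e/c_e$, where the sum is over elements in non-terminal states. The lottery queries each such $e$ with probability $w_e/(c_eD)$. With the remaining probability $1/D$, it stops and returns $b$.

\begin{lem}\label{lem:lottery}
Suppose that each round of $\pi$ is a single query or a lottery, and that $\pi$ stops almost surely. Suppose also that in each lottery, the posterior loss $R_t=\E_t[L(b,X)]$ satisfies
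\begin{equation}\label{eq:cover}
R_t\;\le\;\E_t[L(g,X)+C_t]+\sum_e p_ew_e
\end{equation}
and $\sum_e w_e\le K R_t$. Then $\loss(\pi)\le\risk(\sigma)$, and the queries made in lotteries have expected cost at most $K\cdot\loss(\pi)$.
\end{lem}
\begin{proof}
Let $\tau$ be the last round. All sums over $t$ below range over lottery rounds. Round $t$ stops with probability $1/D_t$, using fresh coins. Hence
\[
\loss(\pi)=\E\sum_t\frac{R_t}{D_t}\qquad\text{and}\qquad
\E\sum_t\frac{\E_t[L(g,X)+C_t]}{D_t}=\loss(\sigma)+\E[C_\tau].
\]
By (P3), $\E\sum_t\sum_e p_ew_e/D_t$ is the expected cost of those lottery queries that $\sigma$ also makes. This is at most $\E[C-C_\tau]$. Dividing \eqref{eq:cover} by $D_t$ and summing gives $\loss(\pi)\le\loss(\sigma)+\E[C]$. Finally, the expected cost of the lottery queries is at most $\E\sum_t\sum_e w_e/D_t\le K\cdot\loss(\pi)$.
\end{proof}

The algorithm does not know the probabilities $p_e$. So we need weights of small total for which the covering inequality \eqref{eq:cover} holds against every $\sigma$.

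\paragraph{Resampling.} Fix a round $t$, and let $X'$ be an independent copy of $X$ under $\Pr_t$. Let $X^{(e)}$ be $X$ with coordinate $e$ replaced by $X'_e$. The following is proved in Appendix~\ref{app:osss}.

\begin{prop}\label{prop:osss}
For a bounded function $F(b,x)$ of an answer and a value vector, define $I_e=\E_t\big[\max_b\,(F(b,X^{(e)})-F(b,X))^+\big]$. Then $\E_t[F(g,X')]\le\E_t[F(g,X)]+\sum_e p_eI_e$.
\end{prop}

\section{Algorithm for the Error Probability}\label{sec:error}

In this section the instance need not be explicit. We only assume that costs are bounded away from zero. Let $f(x)$ be the minimizer of a vector $x$, with ties broken by index.

\begin{algorithm}
\caption{Posterior Lottery}\label{alg:error}
\begin{algorithmic}[1]
\For{$t=0,1,2,\dots$}
\State Let $\alpha_e=\Pr_t[f(X)=e]$ for each $e$, and let $b$ maximize $\alpha_b$.
\State Run the lottery with answer $b$ and weights $w_e=2\alpha_e(1-\alpha_e)$.
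\EndFor
\end{algorithmic}
\end{algorithm}

Here $R_t=1-\alpha_b$. The next lemma says that any policy which improves on this error must be likely to query elements of large weight.

\begin{lem}\label{lem:error}
In every round, $R_t\le\Pr_t[g\ne f(X)]+\sum_e p_e\cdot2\alpha_e(1-\alpha_e)$.
\end{lem}

\begin{thm}\label{thm:error}
Algorithm~\ref{alg:error} is $4$-efficient for the error probability, and so is a $5$-approximation for the Bayes risk. It runs in polynomial time on explicit instances.
\end{thm}
\begin{proof}
We have $\sum_e w_e=2(1-\sum_e\alpha_e^2)\le2(1-\alpha_b^2)\le4R_t$. In particular, the stopping probability is bounded away from zero, so $\pi$ stops almost surely. Lemma~\ref{lem:error} implies \eqref{eq:cover}, and Lemma~\ref{lem:lottery} gives \eqref{eq:efficient} with $K=4$. On an explicit instance, $\alpha_e$ is computed by conditioning on $X_e$, and the number of rounds is at most the number of states.
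\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Apply Proposition~\ref{prop:osss} with $F=L$. As $X'$ is independent of $g$, the left side is $1-\E_t[\alpha_g]\ge R_t$. Also $I_e=\Pr_t[f(X)\ne f(X^{(e)})]$. If these two minimizers differ then exactly one of them is $e$, since otherwise both are the minimizer of $N-e$. Given the values on $N-e$, the events $f(X)=e$ and $f(X^{(e)})=e$ are independent and have the same probability $q$, where $\E_t[q]=\alpha_e$. By concavity, $I_e=\E_t[2q(1-q)]\le2\alpha_e(1-\alpha_e)$.
\end{proof}

\paragraph{Top-two Thompson sampling.} This rule \cite{Rus20}, with its parameter set to $\frac12$, draws an element $i$ from the distribution $\alpha$, and then draws $j$ from $\alpha$ conditioned on $j\ne i$. It queries $i$ or $j$ with equal probability.

\begin{cor}
Suppose that all queries have unit cost (before scaling) and there are no terminal states. In each round, stop and return $b$ with probability $\lambda/(\lambda+4R_t)$, and otherwise make one query by top-two Thompson sampling. This policy is $4$-efficient.
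\end{cor}
\begin{proof}
If $R_t=0$, the round is a lottery with zero weights. Otherwise, let $\psi_e$ be the probability that the sampling rule picks $e$. The scaled costs equal $\lambda$, so the round is a lottery with weights $w_e=4R_t\psi_e$, which sum to $4R_t$. We have $\psi_b\ge\alpha_b/2$. For $e\ne b$ we have $\psi_e\ge\frac12(\alpha_e+\alpha_b\alpha_e/R_t)=\alpha_e/(2R_t)$. So $w_e\ge2\alpha_e(1-\alpha_e)$ for all $e$, and Lemmas~\ref{lem:error} and~\ref{lem:lottery} apply as before.
\end{proof}

\section{Algorithm for the Expected Gap}\label{sec:gap}

Algorithm~\ref{alg:error} does not work for the gap. Suppose that half of the elements have value $-\epsilon$ with probability $1/\sqrt n$, the others have value $0$ with probability $\frac12$, and every value is $1$ otherwise. Queries are exact and have equal cost. The minimizer is almost always in the first half, where finding a value below $1$ takes about $\sqrt n$ queries. In the second half, an element with gap at most $\epsilon$ is found after about two queries. So we need to adjust the values for the cost of discovering them.

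We discard the loops and coloops of the matroid, since they do not affect the gap. For $z\in\mathbb R^N$, define the \emph{threshold}
\[
Y_e(z)=\min\big\{y:\ e\in\spn\{k\ne e:z_k\le y\}\big\}.
\]
It is non-decreasing in $z$ and does not depend on $z_e$. We use three standard facts; see \cite{Sch03}.
\begin{enumerate}
\item[(M1)] The lightest basis containing $e$ has weight $A+z_e$, and the lightest basis avoiding $e$ has weight $A+Y_e(z)$, where $A$ does not depend on $z_e$. So $z_e\le Y_e(z)$ if some minimum basis contains $e$, and $z_e\ge Y_e(z)$ if some minimum basis avoids $e$.
\item[(M2)] Let $N_y=\{e:z_e\le y\}$. A minimum basis has $\rank(N_y)$ elements in $N_y$. Hence every basis $T$ satisfies $z(T)-\opt(z)=\int_{\mathbb R}(\rank(N_y)-|T\cap N_y|)\,dy$.
\item[(M3)] For a basis $T$, call $(i,j)$ an \emph{exchange pair} if $i\in T$, $j\notin T$ and $T-i+j$ is a basis. For every basis $g$, there is a perfect matching between $T\setminus g$ and $g\setminus T$ that consists of exchange pairs \cite{Bru69}.
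\end{enumerate}
Let $\Gamma(e)$ be the set of elements that form an exchange pair with $e$. For $j\notin T$, the set $\Gamma(j)+j$ is a circuit. For $i\in T$, the set $\Gamma(i)+i$ is the complement of $\spn(T-i)$.

\paragraph{Surrogate values.} Consider one element $e$ in state $s$. Let $\mu_s$ be the posterior mean of $X_e$, let $c_s$ be the query cost, and let $s'$ be the random next state. Define
\[
h_s(y)=\min\big\{y,\ \mu_s,\ c_s+\E[h_{s'}(y)]\big\},
\]
where the last term is omitted if $s$ is terminal. This is the optimal expected payment when we may query $e$, and must finally take either $X_e$ or a known value $y$. The following is proved in Appendix~\ref{app:surrogate}.

\begin{prop}\label{prop:surrogate}
One can compute in polynomial time, for each state $s$, a finitely supported random variable $Z_s$ with mean $\mu_s$ such that $h_s(y)=\E[\min\{y,Z_s\}]$. Let $\ell_s$ and $r_s$ be its smallest and largest values. Then for all $y$:
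\begin{enumerate}
\item[(a)] $h_s(y)\ge\E[\min\{y,X_e\}\mid s]$.
\item[(b)] If $s$ is non-terminal then $0\le h_s(y)-\E[h_{s'}(y)]\le c_s$.
\item[(c)] If $\ell_s<r_s$ then $s$ is non-terminal, and the upper bound in (b) is tight for $y\in[\ell_s,r_s]$.
\end{enumerate}
\end{prop}

We write $Z_e,\mu_e,\ell_e,r_e$ for these quantities at the current state of $e$. The coordinates of $Z=(Z_e)_{e\in N}$ are independent. They are never observed, and a probability or expectation involving $Z$ is taken with the current states fixed. Define the potential
\[
\Phi_t=\E[\opt(Z)]-\E_t[\opt(X)].
\]
Call a function on $\mathbb R^N$ \emph{admissible} if it is the minimum of finitely many linear functions with coefficients in $\{0,1\}$. For example, $\opt$ is admissible.

\begin{lem}\label{lem:potential}
For admissible $F$, a query to $e$ decreases $\E[F(Z)]$ in expectation by an amount in $[0,c_e]$. If $F=\opt$ and $\ell_e<r_e$, this amount is at least $c_e\cdot\Pr[\ell_e\le Y_e(Z)\le r_e]$. Moreover, $\Phi_t\ge0$ always, and $\Phi_0\le\risk(\sigma)$.
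\end{lem}
\begin{proof}
Fix all coordinates except $z_e$. Then $F$ has one of the forms $A$, $A+z_e$ or $A+\min\{y,z_e\}$. In the first two cases the expected decrease is zero, because $\mu_e$ is a martingale. In the third case it is $h_s(y)-\E[h_{s'}(y)]$, and for $F=\opt$ we have $y=Y_e(Z)$ by (M1). So the first two claims follow from Proposition~\ref{prop:surrogate}(b) and (c).

Replacing $Z_e$ by $X_e$ one coordinate at a time, and using Proposition~\ref{prop:surrogate}(a), gives $\Phi_t\ge0$. Finally, follow $\sigma$ from the initial states. The expected total decrease of $\E[\opt(Z)]$ is at most $\cost(\sigma)$, and its final value is at most $\E[Z(g)]=\mu(g)$. So its initial value is at most $\cost(\sigma)+\E[X(g)]$.
\end{proof}

The bound $\Phi_0$ can be far from the optimum. Suppose that we select one of two $\{0,1\}$-valued elements, with $\Pr[X_1=1]=\Pr[X_2=0]=p<\frac12$ and exact queries of cost $p^2$. Then the optimal risk is $p^2$, but $\Phi_0=2p^3$. Our algorithm therefore uses the potential only while some query reduces it efficiently, and runs a lottery otherwise.

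\begin{algorithm}
\caption{Surrogate Intervals with an Exchange Lottery (one round)}\label{alg:gap}
\begin{algorithmic}[1]
\State Let $T$ and $T'$ be the greedy bases for the lexicographic orders on $(\ell_e,r_e,e)$ and $(r_e,\ell_e,e)$, respectively. Exchange pairs refer to $T$.
\State Call $j\notin T$ \emph{contested} if $\Pr[\max_{i\in\Gamma(j)}Z_i>\ell_j]>\frac13$. Let $\theta$ be the minimum of $\ell_j$ over contested $j$, or $\infty$ if there is none.
\If{$T\ne T'$}
\State\label{step:a} Query any $e\in T\setminus T'$.
\ElsIf{some $i\in T$ has $\Pr[\min_{k\in\Gamma(i)}Z_k<\min\{\theta,r_i\}]>\frac13$}
\State\label{step:b} Query $i$.
\ElsIf{$\theta<\infty$}
\State\label{step:c} Query a contested $j$ with $\ell_j=\theta$.
\Else
\State\label{step:d} Let $d_{ij}=\E[(Z_i-Z_j)^+]$ for each exchange pair $(i,j)$, and let $w_e$ be the sum of $d_{ij}$ over the pairs containing $e$. Run the lottery with answer $T$ and weights $w$.
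\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The analysis rests on three lemmas, which we prove in \S\ref{sec:gap-proofs}. In a lottery round, the posterior loss is $R_t=\mu(T)-\E_t[\opt(X)]$.

\begin{lem}\label{lem:useful}
Every element $e$ queried in Step~\ref{step:a}, \ref{step:b} or~\ref{step:c} has $\ell_e<r_e$ and $\Pr[\ell_e\le Y_e(Z)\le r_e]\ge\frac29$.
\end{lem}

\begin{lem}\label{lem:weights}
In Step~\ref{step:d}, we have $\sum_e w_e\le\frac92R_t$.
\end{lem}

\begin{lem}\label{lem:gapcover}
In Step~\ref{step:d}, we have $\mu(T)\le\E_t[X(g)+C_t]+\sum_e p_ew_e$.
\end{lem}

\begin{thm}\label{thm:gap}
For every matroid, Algorithm~\ref{alg:gap} is a polynomial-time $9$-efficient policy for the expected gap. In particular, it is a $10$-approximation for the Bayes risk.
\end{thm}
\begin{proof}
Subtracting $\E_t[\opt(X)]$ from both sides in Lemma~\ref{lem:gapcover} gives \eqref{eq:cover}. By Lemmas~\ref{lem:lottery} and~\ref{lem:weights}, we get $\loss(\pi)\le\risk(\sigma)$, and the lottery queries have expected cost at most $\frac92\risk(\sigma)$.

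The process $\E_t[\opt(X)]$ is a martingale. So by Lemma~\ref{lem:potential}, no query increases $\Phi_t$ in expectation. By Lemma~\ref{lem:useful}, each query outside a lottery decreases it in expectation by at least $\frac29$ of its cost. Since $\Phi_t\ge0$, these queries have expected cost at most $\frac92\Phi_0\le\frac92\risk(\sigma)$. Hence $\cost(\pi)\le9\risk(\sigma)$.

Every round except the last makes a query, so there are at most as many rounds as states. By independence, each probability in the algorithm is one minus a product of marginals. So each round takes polynomial time.
\end{proof}

\begin{rk}
The algorithm uses the posteriors only through their means, so $X_e$ need not have finite support. For instance, it runs in time polynomial in $n$, $m$ and the length of the input for coins with Beta priors that can each be tossed $m$ times.
\end{rk}

\subsection{Proofs of Key Lemmas}\label{sec:gap-proofs}

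\begin{proof}[Proof of Lemma~\ref{lem:useful}]
The bases $T$ and $T'$ are minimum for $\ell$ and $r$ respectively, and $\ell\le Z\le r$. By (M1) and monotonicity of the thresholds,
\begin{equation}\label{eq:onesided}
Y_e(Z)\ge\ell_e\ \text{ for }e\in T,\qquad Y_e(Z)\le r_e\ \text{ for }e\notin T'.
\end{equation}

\emph{Step~\ref{step:a}.} Both bounds in \eqref{eq:onesided} apply to $e$, so the probability is one. Suppose that $\ell_e=r_e$. If $k$ precedes $e$ in the second order, then $\ell_k\le r_k\le\ell_e$. So either $\ell_k<\ell_e$, or the two intervals are equal and $k<e$. In both cases $k$ precedes $e$ in the first order. As $e\notin T'$, it is spanned by its predecessors in the second order, and hence by those in the first. This contradicts $e\in T$.

In the remaining steps $T=T'$. So $\ell_i\le\ell_j$ and $r_i\le r_j$ for every exchange pair $(i,j)$.

\emph{Step~\ref{step:b}.} Some $k\in\Gamma(i)$ has $\ell_k<r_i$, which gives $\ell_i\le\ell_k<r_i$. By \eqref{eq:onesided}, it remains to bound $\Pr[Y_i(Z)\le r_i]$. First reveal $Z$ outside $T$. With probability more than $\frac13$, some $k\in\Gamma(i)$ has $Z_k<\min\{\theta,r_i\}$. Fix one such $k$. It is not contested, because $\ell_k<\theta$. Now reveal $Z$ on $T$. With probability at least $\frac23$, all values on $\Gamma(k)$ are at most $\ell_k<r_i$. In this case $\Gamma(k)+k$ is a circuit through $i$ whose values are all below $r_i$, so $Y_i(Z)\le r_i$.

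\emph{Step~\ref{step:c}.} Some $i\in\Gamma(j)$ has $r_i>\ell_j$, which gives $\ell_j<r_i\le r_j$. By \eqref{eq:onesided}, it remains to bound $\Pr[Y_j(Z)\ge\theta]$. First reveal $Z$ on $T$. With probability more than $\frac13$, some $i\in\Gamma(j)$ has $Z_i>\theta$. Fix one such $i$, and note that $\min\{\theta,r_i\}=\theta$. Now reveal $Z$ outside $T$. Since Step~\ref{step:b} did not apply, all values on $\Gamma(i)$ are at least $\theta$ with probability at least $\frac23$. In this case every element of value below $\theta$ lies outside $\Gamma(i)+i$, and so lies in $\spn(T-i)$. As $j\notin\spn(T-i)$, we get $Y_j(Z)\ge\theta$.
\end{proof}

When Step~\ref{step:d} is reached, we have $\theta=\infty$. So for all $j\notin T$ and $i\in T$,
\begin{equation}\label{eq:sparse}
\Pr\Big[\max_{k\in\Gamma(j)}Z_k\le\ell_j\Big]\ge\frac23\qquad\text{and}\qquad\Pr\Big[\min_{k\in\Gamma(i)}Z_k\ge r_i\Big]\ge\frac23.
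\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Fix $y\in\mathbb R$ and let $N_y=\{e:Z_e\le y\}$. Call an exchange pair $(i,j)$ \emph{isolated} if
\[
Z_j\le y<Z_i,\qquad\Gamma(j)-i\subseteq N_y,\qquad(\Gamma(i)-j)\cap N_y=\emptyset.
\]
These three conditions involve disjoint sets of coordinates, so they are independent. If the first has positive probability, then $\ell_j\le y<r_i$, and each of the other two has probability at least $\frac23$ by \eqref{eq:sparse}. So the pair is isolated with probability at least $\frac49\Pr[Z_j\le y<Z_i]$.

If $(i,j)$ is isolated, then $i\in T\setminus N_y$, and the circuit $\Gamma(j)+j$ shows that $i\in\spn(N_y)$. By the third condition, each $i$ is in at most one isolated pair. Since $T$ is independent, the number of isolated pairs is at most $\rank(N_y)-|T\cap N_y|$. We take expectations, integrate over $y$, and use (M2):
\[
\frac49\sum_{(i,j)}d_{ij}\;\le\;\E[Z(T)-\opt(Z)]\;=\;R_t-\Phi_t\;\le\;R_t.
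\]
The lemma follows, because $\sum_e w_e=2\sum_{(i,j)}d_{ij}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gapcover}]
We first show that $\mu_i\le\mu_j$ for every exchange pair $(i,j)$. This is clear if $r_i\le\ell_j$. Otherwise, \eqref{eq:sparse} gives
\[
\mu_i\le\tfrac23\ell_j+\tfrac13r_i\le\tfrac13\ell_j+\tfrac23r_i\le\mu_j.
\]

The idea is to allow an exchange only after $\sigma$ has touched one of its elements. For $U\subseteq N$, define
\[
F_U(z)=\min_M\Big(z(T)-\sum_{(i,j)\in M}(z_i-z_j)\Big),
\]
where $M$ ranges over matchings (possibly empty) of exchange pairs in which every pair meets $U$. This function is admissible. Follow $\sigma$ on the residual instance. Let $U$ be the set of elements that it has touched so far, let $\tilde Z$ be the vector of surrogates at the states reached so far, and let $\Psi=\E[F_U(\tilde Z)]$. Initially $U=\emptyset$ and $\Psi=\mu(T)$. It changes in two ways.
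\begin{itemize}
\item Just before the first new query to $e$, we add $e$ to $U$. We have $F_{U+e}(z)\ge F_U(z)-\sum(z_i-z_j)^+$, where the sum is over exchange pairs that contain $e$ and do not meet $U$. Both elements of such a pair are still in their states from round $t$. So $\Psi$ decreases by at most $w_e$.
\item A query decreases $\Psi$ in expectation by at most its cost, by Lemma~\ref{lem:potential}.
\end{itemize}
Therefore the final value $\Psi'$ satisfies
\begin{equation}\label{eq:psi}
\E_t[\Psi']\ge\mu(T)-\E_t[C_t]-\sum_e p_ew_e.
\end{equation}
Let $\mu'$ be the vector of final posterior means. Take the matching between $T\setminus g$ and $g\setminus T$ from (M3). Let $M$ consist of its pairs that meet the final set $U$, and let $M_0$ consist of the rest. Then
\[
\Psi'\;\le\;\mu'(T)-\sum_{(i,j)\in M}(\mu'_i-\mu'_j)\;=\;\mu'(g)+\sum_{(i,j)\in M_0}(\mu'_i-\mu'_j)\;\le\;\mu'(g).
\]
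The last step holds because the pairs in $M_0$ are untouched, so that $\mu'_i=\mu_i\le\mu_j=\mu'_j$. Since $\E_t[\mu'(g)]=\E_t[X(g)]$, the lemma follows from \eqref{eq:psi}.
\end{proof}

\section{Algorithm for \texorpdfstring{$\delta$}{delta}-Minimizers}\label{sec:delta}

We return to selecting a single element, and fix a precision $\delta\ge0$. Let $Y_i=\min_{k\ne i}X_k$, so that answer $i$ is wrong exactly when $X_i>Y_i+\delta$.

With exact queries, the smallest unqueried left endpoint is a lower bound on the unseen values. Noisy queries may never rule out a low value. So we maintain an assumed lower bound, and pay for the probability that it is false. List all pairs $(x,e)$, with $x$ in the prior support of $X_e$, in lexicographic order. The algorithm keeps a prefix $W$ of this list, which is initially empty. Let $\cW$ be the event that $(X_e,e)\in W$ for some $e$, and let $(a,j)$ be the first pair outside $W$. Unless $\cW$ occurs, we have $\mv\ge a$.

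In each round the algorithm makes one of the following \emph{moves}. Each move $m$ has a \emph{payment} $\pay(m)$, which accounts for the cost and error that it causes.
\begin{itemize}
\item \textsc{Query}$(k)$, for $k$ in a non-terminal state, queries $k$. The payment is $c_k$.
\item \textsc{Return}$(i)$ stops and returns $i$. The payment is $\rho_i=\Pr_t[X_i>Y_i+\delta]$.
\item \textsc{Settle} stops and returns an element $i$ that minimizes $u_i=\Pr_t[X_i>a+\delta]$. The payment is $u_i$.
\item \textsc{Waive} adds $(a,j)$ to $W$. The payment is $\Pr_t[X_j=a]$.
\item \textsc{Search} runs a best \emph{excursion}. An excursion is a deterministic rule that queries one element $e$ adaptively, zero or more times, and then accepts or rejects it. Its payment is its expected query cost plus $\Pr_t[\text{accept and }X_e>a+\delta]$. A best excursion minimizes the ratio of its payment to $\Pr_t[\text{accept}]>0$. Let $y$ be this minimum ratio. If the excursion accepts, the algorithm stops and returns $e$.
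\end{itemize}
A best excursion can be found in polynomial time; see Appendix~\ref{app:surrogate}. Suppose now that \textsc{Settle}, \textsc{Waive} and all \textsc{Return} moves have positive payments. Then $y>0$ as well. Define
\[
v_i=\Pr\nolimits_t\big[X_i\le a+\tfrac\delta2\big],\qquad V=\sum_i v_i>0,\qquad\beta_i=\frac{v_i}V+\one[i=j].
\]
For $k\ne i$, let $w_{ik}$ be the probability under $\Pr_t$ that $k$ is the only element of value less than $X_i-\delta$. Note that $\sum_i\beta_i=2$ and $\sum_{k\ne i}w_{ik}\le\rho_i$. We give each move $m$ a \emph{share} $x(m)$. The shares of \textsc{Settle}, \textsc{Waive} and \textsc{Search} are $1$, and
\[
x(\textsc{Return}(i))=\beta_i,\qquad x(\textsc{Query}(k))=2\beta_k+\sum_{i\ne k}\beta_i\frac{w_{ik}}{\rho_i}.
\]
The shares sum to at most $3+2+4+2=11$.

\begin{algorithm}
\caption{Lottery over Moves (one round)}\label{alg:delta}
\begin{algorithmic}[1]
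\If{$\Pr_t[\cW]>\frac18$}
\State \emph{Abort}: stop and return any element.
\ElsIf{\textsc{Settle}, \textsc{Waive} or some \textsc{Return} move has payment zero}
\State Make that move.
\Else
\State\label{step:mix} Make one move $m$, chosen with probability proportional to $x(m)/\pay(m)$.
\EndIf
\end{algorithmic}
\end{algorithm}

If $W$ contains all pairs then the algorithm aborts, so $(a,j)$ exists whenever it is needed. Each round stops, makes a query, or enlarges $W$. So the algorithm runs in polynomial time.

\subsection{Analysis}

Let $P$ be the expected total payment of the moves made by $\pi$.

\begin{lem}\label{lem:pay}
We have $\err_\delta(\pi)+\cost(\pi)\le9P$.
\end{lem}
\begin{proof}
Let $\cW'$ be the event $\cW$ for the final set $W$. By a union bound, $\Pr[\cW']$ is at most the expected payment for \textsc{Waive} moves. An answer given by \textsc{Settle} or \textsc{Search} is wrong only if its value exceeds $a+\delta$ or $\cW'$ occurs. So the payments cover all costs and errors, except for errors made by aborting. The algorithm aborts only when $\cW'$ has conditional probability above $\frac18$. So it aborts with probability at most $8\Pr[\cW']\le8P$.
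\end{proof}

Let $\eta=\min\{\err_{\delta/2}(\sigma),\sqrt{\err_\delta(\sigma)}\}$, and note that $\err_\delta(\sigma)\le\eta$. Let $H$ be the transcript of $\sigma$, consisting of its coins and observations. Given $H$, the values are independent. The next lemma separates two ways in which $\sigma$ can fail: its answer is too high, or another value is too low.

\begin{lem}\label{lem:thresholds}
There are random variables $\theta^+$, determined by $H$ and $(X_k)_{k\ne g}$, and $\theta^-$, determined by $H$ and $X_g$, such that
\[
\Pr[X_g>\theta^++\delta]\le\eta\qquad\text{and}\qquad\Pr[Y_g<\theta^-]\le\eta.
\]
Moreover, for every real $a$, if $\theta^-\le a<\theta^+$ then $X_g\le a+\frac\delta2<Y_g$.
\end{lem}
\begin{proof}
If $\eta=\err_{\delta/2}(\sigma)$, take $\theta^+=Y_g-\frac\delta2$ and $\theta^-=X_g-\frac\delta2$. Otherwise $\err_\delta(\sigma)=\eta^2$ and $\eta<1$. Let $\theta^+=\theta^-=\theta$ be the smallest number with $\Pr[Y_g\le\theta\mid H]>\eta$. Then $\Pr[Y_g<\theta]\le\eta$, and the last claim is vacuous. By independence,
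\[
\Pr[X_g>\theta+\delta\mid H]\cdot\Pr[Y_g\le\theta\mid H]\le\Pr[X_g>Y_g+\delta\mid H].
\]
The second factor exceeds $\eta$, and the right side has expectation $\eta^2$. This gives $\Pr[X_g>\theta+\delta]\le\eta$, also when $\eta=0$.
\end{proof}

Define the random variable
\[
Q=C+\Pr\big[X_g>\theta^++\delta\ \big|\ H,(X_k)_{k\ne g}\big].
\]
It does not depend on the run of $\pi$, and $\E[Q]\le\cost(\sigma)+\eta$. For the analysis, each move $m$ chosen in Step~\ref{step:mix} of round $t$ earns a \emph{credit} $\cred(m)$, as follows.
\begin{center}
\begin{tabular}{ll}
Move & Credit\\\hline
\textsc{Query}$(k)$ & $p_kc_k$\\
\textsc{Return}$(i)$ & $\Lambda=\Pr_t[X_g>Y_g+\delta]$\\
\textsc{Settle} & $\Pr_t[X_g>\theta^++\delta]$\\
\textsc{Waive} & $\Pr_t[Y_g<\theta^-\text{, and }(a,j)\text{ is the smallest of the pairs }(X_e,e)]$\\
\textsc{Search} & its payment if $\Pr_t[Q\ge y/9]\ge\frac18$, and $0$ otherwise
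\end{tabular}
\end{center}

\begin{lem}\label{lem:credit}
The expected total credit is at most $75(\eta+\cost(\sigma))$.
\end{lem}
\begin{proof}
By (P3), the \textsc{Query} moves earn at most $\cost(\sigma)$. The \textsc{Return} and \textsc{Settle} moves end the run, so each of these two types earns at most $\eta$. The credits for waiving different pairs refer to disjoint parts of the event $Y_g<\theta^-$. So the \textsc{Waive} moves earn at most $\eta$.

The payment of \textsc{Search} is $y$ times its probability of accepting, and acceptance ends the run. So these moves earn at most $\E[y^*]$, where $y^*$ is the largest ratio $y$ in any round with $\Pr_t[Q\ge y/9]\ge\frac18$ (or $0$ if there is none). Fix $z>0$. If $y^*\ge z$, then the martingale $\Pr_t[Q\ge z/9]$ reaches $\frac18$. By Doob's maximal inequality, $\Pr[y^*\ge z]\le8\Pr[Q\ge z/9]$. Integrating over $z$ gives $\E[y^*]\le72\,\E[Q]\le72(\eta+\cost(\sigma))$.
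\end{proof}

The key lemma says that, whatever $\sigma$ does, a constant share of the payment comes back as credit.

\begin{lem}\label{lem:efficiency}
In Step~\ref{step:mix}, we have $\sum_m x(m)\cdot\frac{\cred(m)}{\pay(m)}\ge\frac1{16}$.
\end{lem}

\begin{thm}\label{thm:delta}
There is an absolute constant $K$ such that for all $\delta\ge0$ and $\lambda>0$, Algorithm~\ref{alg:delta} is a polynomial-time policy $\pi$ that satisfies, for every policy $\sigma$,
\[
\err_\delta(\pi)+\lambda\cost(\pi)\le K\Big(\min\big\{\err_{\delta/2}(\sigma),\sqrt{\err_\delta(\sigma)}\big\}+\lambda\cost(\sigma)\Big).
\]
\end{thm}
\begin{proof}
In Step~\ref{step:mix}, let $D=\sum_m x(m)/\pay(m)$. The expected payment of the round is $\sum_m x(m)/D\le11/D$. By Lemma~\ref{lem:efficiency}, its expected credit is at least $1/(16D)$. No payments are made in other rounds. So $P$ is at most $176$ times the expected total credit. Lemmas~\ref{lem:pay} and~\ref{lem:credit} give the theorem with $K=9\cdot176\cdot75$.
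\end{proof}

\begin{rk}
To recover the error-free problem of \cite{AN25}, suppose that queries are exact and $\err_\delta(\sigma)=0$. Let $\kappa$ be the smallest positive probability of a value vector, and run $\pi$ with $\lambda=\kappa/\sum_e c_e$. If its answer is not certain to be a $\delta$-minimizer, query all remaining elements and return the minimizer. A positive posterior error is at least $\kappa$, so this happens with probability at most $K\lambda\cost(\sigma)/\kappa$. The resulting policy makes no error and has cost at most $2K\cost(\sigma)$.
\end{rk}

\subsection{Proof of Lemma~\ref{lem:efficiency}}

Let $q_i=\Pr_t[\sigma\text{ touches or returns }i]$. We first bound the contribution of the \textsc{Query} and \textsc{Return} moves. Fix $i$, and apply Proposition~\ref{prop:osss} to
\[
F(b,x)=\one[b=i]\cdot\one\big[x_i>\min\nolimits_{k\ne i}x_k+\delta\big].
\]
Clearly $I_i\le\rho_i$. Resampling $k\ne i$ can increase $F$ only if $k$ becomes the only element below $X_i-\delta$, so $I_k\le w_{ik}$. We obtain $\Pr_t[g=i]\cdot\rho_i\le\Lambda+p_i\rho_i+\sum_{k\ne i}p_kw_{ik}$. As $q_i\le p_i+\Pr_t[g=i]$, these moves contribute
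\begin{equation}\label{eq:test}
\sum_i\beta_i\Big(\frac\Lambda{\rho_i}+2p_i+\sum_{k\ne i}p_k\frac{w_{ik}}{\rho_i}\Big)\;\ge\;\sum_i\beta_iq_i\;=\;q_j+\frac1V\sum_i v_iq_i.
\end{equation}
The four events below cover all outcomes, so one of them has probability at least $\frac14$ under $\Pr_t$. We consider each possibility.

\paragraph{Case 1: $\theta^+\le a$ and $\sigma$ touches $g$.} We show that \textsc{Search} earns its full payment, and so contributes $1$. Follow $\sigma$ on the residual instance, but halt before any query that would raise the cost of the new queries above $y/9$. If $\sigma$ finishes, and the posterior probability of $X_g>a+\delta$ is then at most $y/9$, accept $g$. Let $z$ be the probability that this procedure accepts.

Fix an element $e$, and condition on the coins of $\sigma$ and the records of $N-e$. The procedure then acts on $e$ as an excursion. So its payment on $e$ is at least $y$ times the probability that it accepts $e$. Averaging, and summing over $e$, gives $yz\le y/9+(y/9)z$. Hence $z\le\frac18$.

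Now suppose that the event of this case occurs and $Q<y/9$. Then $C<y/9$, so the procedure does not halt early. Since $\sigma$ touches $g$, the final state of $g$ in the procedure is its final state in $H$. Since $\theta^+\le a$, the posterior probability of $X_g>a+\delta$ at that state is at most the second term of $Q$. So the procedure accepts. It follows that $\Pr_t[Q\ge y/9]\ge\frac14-z\ge\frac18$.

\paragraph{Case 2: $\theta^+\le a$ and $\sigma$ does not touch $g$.} Let $G_i$ be the part of this event on which $g=i$. By (P2) and Lemma~\ref{lem:thresholds}, it is determined by the coins of $\sigma$ and the records of $N-i$. So it is independent of $X_i$. If $G_i$ occurs and $X_i>a+\delta$, then $X_g>\theta^++\delta$. Hence the credit of \textsc{Settle} is at least $\sum_i\Pr_t[G_i]\,u_i\ge\frac14\min_i u_i$, and this move contributes at least $\frac14$.

\paragraph{Case 3: $\theta^->a$.} Let $G$ be the event that $\theta^->a$, that $\sigma$ neither touches nor returns $j$, and that $(X_e,e)\notin W$ for all $e\ne j$. The algorithm did not abort, so $\Pr_t[G]\ge\frac14-q_j-\frac18$. By (P2) and Lemma~\ref{lem:thresholds}, $G$ is independent of $X_j$. If $G$ occurs and $X_j=a$, then $(a,j)$ is the smallest of the pairs $(X_e,e)$, and $Y_g\le a<\theta^-$. So \textsc{Waive} contributes at least $\frac18-q_j$. Together with \eqref{eq:test}, the sum is at least $\frac18$.

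\paragraph{Case 4: $\theta^-\le a<\theta^+$.} By Lemma~\ref{lem:thresholds}, on this event $g$ is the only element of value at most $a+\frac\delta2$. So
\[
\frac14\le\sum_i v_i\prod_{k\ne i}(1-v_k)\le V\exp(1-V),
\]
which implies $V<4$. By (P2), the event that $\sigma$ touches or returns $i$ is independent of $X_i$. Hence
\[
\frac14\le\sum_i\Pr\nolimits_t\big[g=i\text{ and }X_i\le a+\tfrac\delta2\big]\le\sum_i q_iv_i.
\]
So the right side of \eqref{eq:test} is at least $\frac1{16}$. This proves Lemma~\ref{lem:efficiency}.\qed

\begin{thebibliography}{OSSS05}\small

\bibitem[AKSK22]{AKSK22} A. Atsidakou, S. Katariya, S. Sanghavi and B. Kveton. Bayesian fixed-budget best-arm identification. arXiv:2211.08572, 2022.

\bibitem[AN25]{AN25} H. Al-Thani and V. Nagarajan. Identifying approximate minimizers under stochastic uncertainty. arXiv:2504.17019, 2025.

\bibitem[BC23]{BC23} H. Beyhaghi and L. Cai. Pandora's problem with nonobligatory inspection: optimal structure and a PTAS. In \emph{STOC}, 2023.

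\bibitem[Bec54]{Bec54} R. E. Bechhofer. A single-sample multiple decision procedure for ranking means of normal populations with known variances. \emph{Ann. Math. Statist.}, 25, 1954.

\bibitem[BLT21]{BLT21} G. Blanc, J. Lange and L.-Y. Tan. Query strategies for priced information, revisited. In \emph{SODA}, 2021.

\bibitem[Bru69]{Bru69} R. A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1, 1969.

\bibitem[CCHS24]{CCHS24} S. Chawla, D. Christou, A. Harlev and Z. Scully. Combinatorial selection with costly information. arXiv:2412.03860, 2024.

\bibitem[CF12]{CF12} S. E. Chick and P. Frazier. Sequential sampling with economics of selection procedures. \emph{Management Sci.}, 58, 2012.

\bibitem[CHLT21]{CHLT21} S. Chaplick, M. M. Halld\'orsson, M. S. de Lima and T. Tonoyan. Query minimization under stochastic uncertainty. \emph{Theoret. Comput. Sci.}, 895, 2021.

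\bibitem[DHKS26]{DHKS26} H. Diwan, L. Hellerstein, S. Khanna and J. Song. Stochastic minimum spanning tree identification with binary weights. arXiv:2610.40844, 2026.

\bibitem[Dov18]{Dov18} L. Doval. Whether or not to open Pandora's box. \emph{J. Econom. Theory}, 175, 2018.

\bibitem[DTW03]{DTW03} I. Dumitriu, P. Tetali and P. Winkler. On playing golf with two balls. \emph{SIAM J. Discrete Math.}, 16, 2003.

\bibitem[FLL23]{FLL23} H. Fu, J. Li and D. Liu. Pandora box problem with nonobligatory inspection: hardness and approximation scheme. In \emph{STOC}, 2023.

\bibitem[FPD08]{FPD08} P. I. Frazier, W. B. Powell and S. Dayanik. A knowledge-gradient policy for sequential information collection. \emph{SIAM J. Control Optim.}, 47, 2008.

\bibitem[GM07]{GM07} S. Guha and K. Munagala. Approximation algorithms for budgeted learning problems. In \emph{STOC}, 2007.

\bibitem[HHT26]{HHT26} Y. Huang, Y. Hou and V. Y. F. Tan. Bayesian fixed-confidence best-arm identification with abstention. arXiv:2610.30384, 2026.

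\bibitem[JKY24]{JKY24} K. Jang, J. Komiyama and K. Yamazaki. Fixed confidence best arm identification in the Bayesian setting. arXiv:2402.10429, 2024.

\bibitem[KAKQ21]{KAKQ21} J. Komiyama, K. Ariu, M. Kato and C. Qin. Rate-optimal Bayesian simple regret in best arm identification. arXiv:2111.09885, 2021.

\bibitem[MMS17]{MMS17} N. Megow, J. Mei{\ss}ner and M. Skutella. Randomization helps computing a minimum spanning tree under uncertainty. \emph{SIAM J. Comput.}, 46, 2017.

\bibitem[MT23]{MT23} M. Ma and C. Tzamos. Buying information for stochastic optimization. In \emph{ICML}, 2023.

\bibitem[Mul26]{Multi26} Multi-selection Pandora's problem with nonobligatory inspection: a PTAS and a structural separation. arXiv:2612.07825, 2026.

\bibitem[OSSS05]{OSSS05} R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio. Every decision tree has an influential variable. In \emph{FOCS}, 2005.

\bibitem[PCCF17]{PCCF17} Y. Peng, E. K. P. Chong, C.-H. Chen and M. C. Fu. Ranking and selection as stochastic control. arXiv:1710.02619, 2017.

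\bibitem[Pit85]{Pit85} L. Pitt. A simple probabilistic approximation algorithm for vertex cover. Technical report, Yale University, 1985.

\bibitem[Rus20]{Rus20} D. Russo. Simple Bayesian algorithms for best-arm identification. \emph{Oper. Res.}, 68, 2020.

\bibitem[Sch03]{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem[SD24]{SD24} Z. Scully and L. Doval. Local hedging approximately solves Pandora's box problems with nonobligatory inspection. Preprint, 2024.

\bibitem[SV26]{SV26} M. Sellke and G. Valiant. Thompson sampling is 2-competitive for mistakes. arXiv:2607.12389, 2026.

\bibitem[Whi80]{Whi80} P. Whittle. Multi-armed bandits and the Gittins index. \emph{J. Roy. Statist. Soc. Ser. B}, 42, 1980.

\end{thebibliography}

\appendix

\section{The Resampling Inequality}\label{app:osss}

We prove Proposition~\ref{prop:osss} by the hybrid argument of \cite{OSSS05}. Work under $\Pr_t$ and fix the coins of $\sigma$. Imagine that the whole record of an element is drawn at the moment when $\sigma$ first touches it. Let $e_1,\dots,e_k$ be the touched elements in this order, where $k\le n$ is random. For $0\le h\le k$, let $U^h$ be the vector that agrees with $X$ on $e_{h+1},\dots,e_k$ and with $X'$ elsewhere. Then $U^k=X'$. The run of $\sigma$ does not depend on the untouched values, so $(g,U^0)$ has the same distribution as $(g,X)$. Therefore
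\[
\E_t[F(g,X')]-\E_t[F(g,X)]\le\sum_{h=1}^n\E_t\Big[\one[h\le k]\cdot\max_b\big(F(b,U^h)-F(b,U^{h-1})\big)^+\Big].
\]
Fix $h$ and condition on the records of $e_1,\dots,e_{h-1}$. These determine whether $h\le k$, and if so they determine $e=e_h$. The vector $U^{h-1}$ is now built by filling in its coordinates in an adaptive order, each with a fresh draw from its own distribution. So it is distributed as $X$ is under $\Pr_t$. It does not use $X'_e$, and $U^h$ is obtained from it by substituting $X'_e$. Hence $(U^{h-1},U^h)$ is distributed as $(X,X^{(e)})$ is under $\Pr_t$. The $h$th term is thus $\sum_e\Pr_t[h\le k,\ e_h=e]\cdot I_e$. Summing over $h$ and averaging over the coins gives $\sum_e p_eI_e$.

\section{Computing the Surrogate Values}\label{app:surrogate}

We prove Proposition~\ref{prop:surrogate} by backward induction on the states. For a terminal state, let $Z_s=\mu_s$. Here (a) is Jensen's inequality.

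For a non-terminal state $s$, obtain $Z'$ by drawing $s'$ and then $Z_{s'}$. Its mean is $\mu_s$. Since $c_s>0$, there are unique numbers $\ell$ and $r$ with $\E[(\ell-Z')^+]=c_s=\E[(Z'-r)^+]$. The third term in the definition of $h_s$ is
\[
\phi(y)=c_s+\E[\min\{y,Z'\}]=y+c_s-\E[(y-Z')^+]=\mu_s+c_s-\E[(Z'-y)^+].
\]
So $\phi(y)<y$ exactly when $y>\ell$, and $\phi(y)<\mu_s$ exactly when $y<r$.
\begin{itemize}
\item If $\ell\ge r$, then $h_s(y)=\min\{y,\mu_s\}$, and we let $Z_s=\mu_s$.
\item If $\ell<r$, let $Z_s=\min\{r,\max\{\ell,Z'\}\}$. Its extreme values are $\ell$ and $r$, and its mean is $\mu_s+c_s-c_s=\mu_s$. The function $\E[\min\{y,Z_s\}]$ equals $y$ for $y\le\ell$, equals $\phi(y)$ on $[\ell,r]$, and equals $\mu_s$ for $y\ge r$. So it equals $h_s$, and (c) holds.
\end{itemize}
The upper bound in (b) holds by definition. For the lower bound, note that $\E[h_{s'}(y)]$ is at most each of the three terms that define $h_s(y)$. Part (a) follows from this lower bound by induction.

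Each state adds at most two support points, so the supports have polynomial size. Each linear piece of $h_s$ is the expected payment of a deterministic stopping rule. If there are $m$ states and $q$ is a common denominator of the costs, means and transition probabilities, then the coefficients of this piece are multiples of $q^{-(m+1)}$. So all breakpoints have polynomial bit length.

\paragraph{Best excursions.} For each element $e$, apply this construction to the value $\one[X_e>a+\delta]$. Then $h_s(y)-y=-\E[(y-Z_s)^+]$ is the minimum, over all excursions on $e$, of the payment minus $y\cdot\Pr_t[\text{accept}]$. So the best ratio for $e$ is $\ell_s$. It is attained by the optimal rule at any $y$ that lies strictly between $\ell_s$ and the next support point of $Z_s$ (or at any $y>\ell_s$ if there is none). We take the best of these $n$ excursions.

\end{document}
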